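\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Large $\omega$ limits of Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines how the Brans-Dicke scalar field can depend on
$\omega$ as $\omega\to\infty$, and what the field equations become in that
limit. We assume only that the metric, its inverse, its first two derivatives
and the matter tensor stay bounded. It is proved that
$\phi=\phi_0+O(1/\sqrt\omega)$ always, and that every limit solves Einstein's
equations with two extra sources: a massless scalar field and a collisionless
gas of massless particles. The gas is missing from the accepted account of the
limit. Exact vacuum solutions show that it occurs, even when
$\phi=\phi_0+O(1/\omega)$. For general relativity to be recovered,
$\phi-\phi_0=o(1/\omega)$ is sufficient and $\phi-\phi_0=o(1/\sqrt\omega)$ is
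necessary. Neither rate can be improved.
\end{abstract}

PACS numbers: 04.50.-h, 04.20.Cv

\medskip

Brans-Dicke (BD) theory [1] is the simplest scalar-tensor extension of general
relativity (GR). It replaces Newton's constant by the inverse of a positive
field $\phi$ and has one free parameter $\omega$. Observations require $\omega$
to be large, so the solutions of interest are those near $\omega=\infty$. With
signature $(-+++)$, the Jordan frame action is
\begin{equation}
{\cal A}=\frac1{16\pi}\int d^4x\sqrt{-g}\left(\phi R-\frac\omega\phi\,
\phi^{,\alpha}\phi_{,\alpha}\right)+{\cal A}_{matter},\tag{1}
\end{equation}
and the field equations can be written as
\begin{equation}
N_{\mu\nu}\equiv R_{\mu\nu}-\frac{8\pi}\phi\left(T_{\mu\nu}
-\frac{\omega+1}{2\omega+3}Tg_{\mu\nu}\right)
=\frac\omega{\phi^2}\phi_{,\mu}\phi_{,\nu}
+\frac1\phi\nabla_\mu\nabla_\nu\phi,\tag{2}
\end{equation}
\begin{equation}
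\Box\phi=\frac{8\pi T}{2\omega+3}.\tag{3}
\end{equation}

The textbook view [2] is that
\begin{equation}
\phi=\phi_0+O(1/\omega)\tag{4}
\end{equation}
and that GR follows as $\omega\to\infty$. For $T=0$, Banerjee and Sen [3] and
Faraoni [4] proposed instead the slower behavior
\begin{equation}
\phi=\phi_0+O(1/\sqrt\omega).\tag{5}
\end{equation}
Bhadra and Nandi [5] exhibited traceless solutions that obey (4). They observed
that the trace equation for $T=0$,
\begin{equation}
R=\omega\,\phi^{,\alpha}\phi_{,\alpha}/\phi^2,\tag{6}
\end{equation}
does not fix the rate, and concluded that the rate is essentially arbitrary.

Later, Chauvineau [6], Faraoni and C\^ot\'e [7], and Nguyen and Chauvineau [8]
identified the limit as GR with an additional massless scalar field, in [8] for
matter of any trace. In this picture $\sqrt\omega(\phi-\phi_0)$ converges
together with its derivatives. For $\phi-\phi_0\sim\omega^{-p}$, it is argued in
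[7] that $p<1/2$ is unphysical and that $p>1/2$ leaves no extra source. Brando
{\it et al.} [9] gave a solution with $\phi\propto1/\omega$ and no GR limit, but
there $\omega<-3/2$ and $\phi$ does not approach a nonzero constant.

In this report we derive the limit without assuming anything about the
asymptotic form of $\phi$, and we find that the above picture is incomplete.
Consider a sequence of smooth solutions with $\omega\to+\infty$ on a connected
coordinate domain $U\subset\mathbb R^4$. We fix Newton's constant by setting
$\phi=\phi_0>0$ at one point $x_0$. The sequence will be called a {\it regular
family} if $g_{\mu\nu}$, $g^{\mu\nu}$, $\partial g_{\mu\nu}$,
$\partial^2g_{\mu\nu}$ and $T_{\mu\nu}$ are bounded independently of $\omega$.
No symmetry or energy condition is imposed. Here and below, all bounds and
limits are meant on compact subsets of $U$, and a bar denotes a limit. Put
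\begin{equation}
\psi=\sqrt\omega\,\frac{\phi-\phi_0}{\phi_0},\qquad
E_{\mu\nu}=R_{\mu\nu}-\frac{8\pi}\phi\left(T_{\mu\nu}
-\frac12Tg_{\mu\nu}\right).\tag{7}
\end{equation}
We write $\bar E_{\mu\nu}$ for the same expression formed from
$\bar g_{\mu\nu}$, $\bar T_{\mu\nu}$ and $\phi_0$. Recovering GR means
$\bar E_{\mu\nu}=0$. We shall prove four statements.

\medskip
{\bf (A)} {\it Every regular family obeys (5). More precisely, if
$E_{\mu\nu}=O(\delta)$ for a bounded positive function $\delta(\omega)$, then
\begin{equation}
|\phi-\phi_0|+|\partial\phi|
=O\left(\sqrt{\frac\delta\omega}+\frac1\omega\right),\tag{8}
\end{equation}
and this order is attained for every such $\delta$.}

\medskip
{\bf (B)} {\it Every regular family has a subsequence along which $g\to\bar g$
in $C^1$, $\psi\to\bar\psi$ uniformly and $T_{\mu\nu}\to\bar T_{\mu\nu}$ weakly.
The metric $\bar g$ has bounded second derivatives, $\bar\psi$ is Lipschitz, and
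in the sense of distributions
\begin{equation}
\bar E_{\mu\nu}=\bar\psi_{,\mu}\bar\psi_{,\nu}+V_{\mu\nu},\qquad
\bar\Box\bar\psi=0,\tag{9}
\end{equation}
where $V_{\mu\nu}$ is the stress tensor of massless Vlasov matter. That is,
there is a measure $m\ge0$ on pairs $(x,\xi)\in U\times S^3$ such that
\begin{equation}
\int\chi V_{\mu\nu}\sqrt{-\bar g}\,d^4x=\int\chi\,\xi_\mu\xi_\nu\,dm\tag{10}
\end{equation}
for all test functions $\chi(x)$, and, with
$H=\bar g^{\mu\nu}\xi_\mu\xi_\nu$,
\begin{equation}
H=0\ \text{on the support of }m,\qquad \int\{H,b\}\,dm=0.\tag{11}
\end{equation}
Here $\{\,,\}$ is the Poisson bracket, and $b(x,\xi)$ is any function that is
smooth for $\xi\ne0$, compactly supported in $x$ and positively homogeneous of
degree one in $\xi$.}

\medskip
{\bf (C)} {\it If along this subsequence $g\to\bar g$ in $C^2$ and
$T_{\mu\nu}\to\bar T_{\mu\nu}$ uniformly, then $m=0$.}

\medskip
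{\bf (D)} {\it The limit in (B) is GR if and only if $\partial\psi\to0$ in
$L^2$. For this, $\phi-\phi_0=o(1/\omega)$ is sufficient and
$\phi-\phi_0=o(1/\sqrt\omega)$ is necessary. For each $p$ with $1/2<p\le1$ there
are two regular vacuum families with $\phi-\phi_0$ of exact order $\omega^{-p}$:
one tends to a GR vacuum, and the other tends to a metric that solves neither
the vacuum nor the Einstein-massless scalar equations.}

\medskip
Equations (11) say that the particles of the gas follow null geodesics. That
such a gas arises from high frequency limits within GR is a conjecture of
Burnett [10]. We take the formulation (10), (11) from Huneau and Luk [11], who
proved it under gauge conditions. The commutator argument for (11) is also known
for wave equations whose metrics converge in $C^1$ [11,12], and high frequency
perturbations of scalar-tensor gravity at fixed coupling were studied in [13].
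The estimate (A) is what brings the $\omega\to\infty$ problem within reach of
these methods.

We begin with (A). The idea is to use the full tensor equation (2) in place of
its trace. Let $\gamma(s)$, $|s|<\ell$, be an affinely parametrized geodesic of
any causal type, and let a prime denote $d/ds$. Suppose that for constants
$\kappa>0$ and $c\ge0$
\begin{equation}
\phi''+\omega\frac{\phi'^2}\phi=\phi N_{\mu\nu}\gamma'^\mu\gamma'^\nu
\le\kappa(\phi+c),\tag{12}
\end{equation}
the equality being equation (2). The positive function $F=(\phi+c)^{\omega+1}$
then satisfies
\[
F''=(\omega+1)(\phi+c)^\omega\left(\phi''+\frac{\omega\phi'^2}{\phi+c}\right)
\le k^2F,\qquad k=\sqrt{(\omega+1)\kappa}.
\]
By variation of constants, $0<F(s)\le F(0)\cosh ks+k^{-1}F'(0)\sinh ks$ for both
signs of $s$. Letting $s\to\pm\ell$ and using $\coth z\le1+1/z$, we get
\begin{equation}
\frac{|\phi'(0)|}{\phi(0)+c}\le\frac{k\coth k\ell}{\omega+1}
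\le\sqrt{\frac\kappa{\omega+1}}+\frac1{(\omega+1)\ell}.\tag{13}
\end{equation}

Let $K\subset U$ be compact and let $K'\subset U$ be a compact neighborhood of
it. The Christoffel symbols of a regular family are bounded. Hence there is an
$\ell>0$, independent of $\omega$, such that every geodesic starting in $K$ with
unit Euclidean speed stays in $K'$, with Euclidean speed at most $2$, for
$|s|<\ell$. The definition of $N_{\mu\nu}$ gives
$|\phi N_{\mu\nu}|\le{\rm const}\,(\phi+\phi_0)$ on $K'$. So (12) holds with
$c=\phi_0$ and a fixed $\kappa$, and (13) gives
$\partial\ln(\phi+\phi_0)=O(1/\sqrt\omega)$. Integrating along paths from $x_0$,
we obtain $|\phi-\phi_0|+|\partial\phi|=O(1/\sqrt\omega)$.

In particular $1/\phi$ is bounded, and therefore
$N_{\mu\nu}=E_{\mu\nu}+O(1/\omega)$. We may now apply (13) again with $c=0$ and
$\kappa=O(\delta+1/\omega)$. This proves (8). Its sharpness will follow from the
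solution (20) below. Equation (2) also shows that $\partial^2\phi=O(1)$.

The exponent $1/2$ survives even without a bound on the curvature. The next
argument is close in spirit to the field excursion bound of Herderschee and Wall
[14]. Take any solution with $\omega>0$ whose matter obeys the null energy
condition, and a null geodesic segment of affine length $3L$ without conjugate
points. Positivity of the index form [15] gives
$\int R_{\mu\nu}\gamma'^\mu\gamma'^\nu f^2ds\le2\int f'^2ds$ for piecewise
smooth $f$ vanishing at the ends. With $\sigma=\ln\phi$, equation (2) gives
$R_{\mu\nu}\gamma'^\mu\gamma'^\nu\ge(\omega+1)\sigma'^2+\sigma''$. Integrating
by parts, we find in $L^2$ norms
\[
(\omega+1)\|f\sigma'\|^2-2\|f\sigma'\|\,\|f'\|\le2\|f'\|^2,
\]
so that $\|f\sigma'\|\le2\|f'\|/(\sqrt{2\omega+3}-1)$. Choose $f=1$ on the
middle third of the segment and linear on the other two. Then $\|f'\|^2=2/L$,
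and any two points $x_1,x_2$ of the middle third satisfy
\begin{equation}
\left|\ln\frac{\phi(x_2)}{\phi(x_1)}\right|\le\sqrt L\,\|f\sigma'\|
\le\frac{2\sqrt2}{\sqrt{2\omega+3}-1}.\tag{14}
\end{equation}

We turn to (B). By (A), $\psi$ and $\partial\psi$ are bounded. The
Arzel\`a-Ascoli theorem and weak-$*$ compactness in $L^\infty$ give a
subsequence with the stated convergence, along which $\partial^2g$ and
$\partial\psi$ also converge weakly. The Ricci tensor is linear in
$\partial^2g$, with coefficients and remaining terms that converge uniformly, so
$R_{\mu\nu}\to\bar R_{\mu\nu}$ weakly. Multiply (2) by $\phi$. The term
$\nabla_\mu\nabla_\nu\phi$ tends weakly to zero because $\phi\to\phi_0$ in
$C^1$, and we are left with
\begin{equation}
\psi_{,\mu}\psi_{,\nu}\to\bar E_{\mu\nu}\quad\text{weakly}.\tag{15}
\end{equation}
Put $w=\psi-\bar\psi$. Since $\partial w\to0$ weakly, the first of equations (9)
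holds with $V_{\mu\nu}$ equal to the weak limit of $w_{,\mu}w_{,\nu}$.

For a real symmetric matrix function $A^{\mu\nu}$ write
$P_Az=\partial_\mu(A^{\mu\nu}\partial_\nu z)$, and let
$h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. Equation (3) says that
$P_h\psi=O(1/\sqrt\omega)$, whatever the trace $T$. Hence
$P_{\bar h}\bar\psi=0$, which is the second of equations (9).

To identify $V_{\mu\nu}$ we use two standard theorems. In what follows, an
operator is a classical pseudodifferential operator whose kernel has compact
support in $U\times U$, and $(\,,)$ is the Hermitian product of $L^2(d^4x)$.

(i) (G\'erard, Tartar [16].) If $w\to0$ weakly in $H^1_{loc}$, there are a
subsequence and a Radon measure $m_0\ge0$ on $U\times S^3$ such that, for every
operator $D$ of order two with principal symbol $d$,
\begin{equation}
(Dw,w)\to\int d(x,\xi)\,dm_0.\tag{16}
\end{equation}

(ii) (Calder\'on, Coifman and Meyer [17].) If $B$ has order one and $A$ is a
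$C^1$ function, the commutator $[A,B]$ is bounded on $L^2$, with norm at most
$C_B\|A\|_{C^1}$.

Set $m=\sqrt{-\bar g}\,m_0$. Taking $D=-\partial_\nu\chi\partial_\mu$ in (16)
gives $\int\chi V_{\mu\nu}d^4x=\int\chi\xi_\mu\xi_\nu\,dm_0$. This extends to
continuous $\chi$ of compact support, and (10) follows.

Next, $P_{\bar h}w=P_h\psi+P_{\bar h-h}\psi$ tends to zero strongly in
$H^{-1}_{loc}$. If $Q$ has order zero and principal symbol $q$, then $Qw$ is
bounded in $H^1$, and so
\[
(\bar h^{\mu\nu}\partial_\nu Qw,\partial_\mu w)=-(Qw,P_{\bar h}w)\to0.
\]
By (16), after approximating $\bar h$ uniformly by smooth matrices, the left
side tends to $\int qH\,dm$. As $q$ is arbitrary, $H=0$ on the support of $m$.

For the transport equation, take $b$ real and let $B$ be a symmetric operator of
order one with principal symbol $b$. The operators $B_\mu=[\partial_\mu,B]$ also
have order one. Define the quadratic form
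\begin{equation}
I_A(z)=(A^{\mu\nu}\partial_\nu z,B_\mu z)-(A^{\mu\nu}B_\nu z,\partial_\mu z)
-([A^{\mu\nu},B]\partial_\nu z,\partial_\mu z).\tag{17}
\end{equation}
By (ii), $|I_A(z)|\le{\rm const}\,\|A\|_{C^1}\|z\|_{H^1}^2$, the norms being
taken on a fixed compact set. For smooth $z$, integration by parts gives
\begin{equation}
I_A(z)=(Bz,P_Az)-(P_Az,Bz).\tag{18}
\end{equation}
This identity also holds when $z\in H^1_{loc}$ and $P_Az\in L^2_{loc}$. Indeed,
by Friedrichs' lemma [18], the mollifications $z_j$ of $z$ satisfy $z_j\to z$ in
$H^1_{loc}$ and $P_Az_j\to P_Az$ in $L^2_{loc}$.

From (18) we have $I_{\bar h}(\bar\psi)=0$ and $I_h(\psi)\to0$. Since
$h\to\bar h$ in $C^1$, also $I_{\bar h}(\psi)\to0$. The cross terms between
$\bar\psi$ and $w$ vanish in the limit by weak convergence, so
$I_{\bar h}(w)\to0$. On the other hand, for smooth $A$ we have
$I_A(w)=([P_A,B]w,w)$, and (16) gives
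\[
I_A(w)\to i\int\{A^{\mu\nu}\xi_\mu\xi_\nu,b\}\,dm_0.
\]
Both sides are continuous in $A$ for the $C^1$ norm, uniformly along the
sequence, so this remains true for $A=\bar h$. Therefore
\[
0=\int\{\sqrt{-\bar g}\,H,b\}\,dm_0
=\int\{H,b\}\,dm+\int H\{\sqrt{-\bar g},b\}\,dm_0.
\]
The last integral vanishes because $H=0$ on the support. This proves (B).

To prove (C), fix a coordinate direction $\mu$ and a compact segment parallel to
it. Let $y=\psi_{,\mu}$ on the segment, so that $|y|\le M$ for a fixed $M$, and
let a prime denote $\partial_\mu$. The $\mu\mu$ component of (2), with no sum on
$\mu$, reads
\begin{equation}
\epsilon y'+y^2=e,\qquad \epsilon=\frac\phi{\phi_0\sqrt\omega},\qquad
e=\frac{\phi^2}{\phi_0^2}N_{\mu\mu}
+\epsilon\Gamma^\nu_{\mu\mu}\psi_{,\nu}.\tag{19}
\end{equation}
Under the hypothesis of (C), $e$ converges uniformly to a continuous function.
Given $\eta>0$, we can thus divide the segment into finitely many intervals, on
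each of which $|e-e_*|\le\eta$ for some constant $e_*$ and all large $\omega$.

Fix one such interval. The set $Z=\{r:|r^2-e_*|\le\eta\}$ has length less than
$3\sqrt\eta$. If $r\notin Z$, then at every point where $y=r$ the derivative
$y'$ is nonzero and has the sign of $e_*-r^2$. Consecutive crossings of a level
have opposite signs, so $y$ takes the value $r$ at most once. Let $G(r)$ be the
integral from $0$ to $r$ of the indicator function of $\mathbb R\setminus Z$.
Then $G(y)$ has total variation at most $2M$ on the interval, and
$|G(y)-y|\le3\sqrt\eta$.

By Helly's theorem the functions $G(y)$ form a precompact set in $L^2$. Since
$\eta$ is arbitrary, so do the functions $y$. Their only possible limit is
$\bar\psi_{,\mu}$, because $\psi\to\bar\psi$ uniformly. This holds on every
segment, so dominated convergence gives $\partial w\to0$ in $L^2_{loc}(U)$. Thus
$V_{\mu\nu}=0$, and summing (10) over $\mu=\nu$ gives $m=0$.

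The criterion in (D) follows from (15), since $\sum_\mu\bar E_{\mu\mu}$ is the
weak limit of $|\partial\psi|^2$. If the limit is GR, then $\bar\psi$ is
constant, and it vanishes at $x_0$. Hence $\phi-\phi_0=o(1/\sqrt\omega)$. For
the sufficient condition, let $S=\sup_{K'}|\phi-\phi_0|$. Since
$\partial^2\phi=O(1)$, Taylor's formula with step $\sqrt S$ gives
$|\partial\phi|=O(\sqrt S)$ on $K$. Then $|\partial\psi|^2=O(\omega S)$, which
tends to zero if $S=o(1/\omega)$.

The remaining assertions are established by exact vacuum solutions. Consider
first the plane wave
\begin{equation}
ds^2=-2\,du\,dv+\cos^2\!\left(\sqrt{\kappa/2}\;u\right)dx_\perp^2,\qquad
\phi=\phi_0\left[\frac{\sinh k(\ell+u)}{\sinh k\ell}\right]^{1/(\omega+1)},
\tag{20}
\end{equation}
where $dx_\perp^2$ is the flat two-metric, $|u|<\ell$, $0<\kappa\le\ell^{-2}$
and $k^2=(\omega+1)\kappa$. The only nonzero Ricci component is
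$R_{uu}=\kappa$. As $du$ is null and covariantly constant, (3) holds, and (2)
reduces to $F''=k^2F$ for $F=\phi^{\omega+1}$, which is satisfied. The family is
regular, and
\[
\frac{\phi_{,u}}\phi=\frac{k\coth k(\ell+u)}{\omega+1}
\ge\max\left\{\sqrt{\frac\kappa{\omega+1}},\ \frac1{2\ell(\omega+1)}\right\}.
\]
With $\kappa=\delta(\omega)$ and $\ell$ small and fixed, the order (8) is
attained. This completes (A).

For the other examples we use the Einstein frame (see, e.g., [8]). If
$\tilde R_{\mu\nu}=\Psi_{,\mu}\Psi_{,\nu}$ and $\tilde\Box\Psi=0$, then
\begin{equation}
\phi=\phi_0\exp\frac{\Psi-\Psi(x_0)}{\sqrt{\omega+3/2}},\qquad
g_{\mu\nu}=\frac{\phi_0}\phi\,\tilde g_{\mu\nu}\tag{21}
\end{equation}
is a vacuum BD solution. Holding $(\tilde g,\Psi)$ fixed shows, as is well
known, that every smooth Einstein-scalar solution occurs as a limit of the kind
described in (C). To obtain $m\ne0$, take the plane symmetric metrics
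\begin{equation}
g[a]=-2t^{-1/2}e^{a(u,v)}du\,dv+t\,dx_\perp^2,\qquad t=u+v>0,\tag{22}
\end{equation}
whose only nonzero Ricci components are
\begin{equation}
R_{uu}=a_{,u}/t,\qquad R_{vv}=a_{,v}/t,\qquad R_{uv}=-a_{,uv}.\tag{23}
\end{equation}
For $\Psi=Y(u,v)/\sqrt t$, the Einstein-scalar equations for $g[a]$ become
\begin{equation}
Y_{,uv}+\frac Y{4t^2}=0,\qquad
da=t\Psi_{,u}^2\,du+t\Psi_{,v}^2\,dv.\tag{24}
\end{equation}
The first of these implies
$(t\Psi_{,u}^2)_{,v}=(t\Psi_{,v}^2)_{,u}=-\Psi_{,u}\Psi_{,v}$. Thus the second
is integrable, and the $uv$ equation holds automatically.

Fix a closed rectangle in the $(u,v)$ plane on which $t>0$. Let $\bar\psi(u,v)$
be any smooth solution of the wave equation there, with $\bar\psi(x_0)=0$. Let
$\alpha(u)$ and $\beta(v)$ be any smooth functions, and define $\bar a$ by
\begin{equation}
d\bar a=\left(t\bar\psi_{,u}^2+\tfrac12\alpha^2\right)du
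+\left(t\bar\psi_{,v}^2+\tfrac12\beta^2\right)dv.\tag{25}
\end{equation}
By (23), $g[\bar a]$ satisfies (9) with $\bar T_{\mu\nu}=0$ and
$V=(\alpha^2du^2+\beta^2dv^2)/2t$. It describes a scalar field together with two
opposite beams of null dust. {\it On any smaller rectangle, every such metric is
the limit of a regular vacuum family.} To show this we use short waves, like
those considered within GR in [19]. The additional work lies in keeping the
Jordan metric bounded in $C^2$.

Let $\lambda$ be small, and write $O_*(\lambda^n)$ for a function whose
derivatives of each order $j\ge0$ are $O(\lambda^{n-j})$. Substitution shows
that
\[
\sqrt t\,\bar\psi
+\lambda\left(\alpha\sin\frac u\lambda+\beta\sin\frac v\lambda\right)
-\frac{\lambda^2}{4t}\left(\alpha\cos\frac u\lambda
+\beta\cos\frac v\lambda\right)
\]
solves the equation for $Y$ up to an error $O_*(\lambda^2)$. We cancel the error
by solving the inhomogeneous equation with zero data on the two past sides of
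the rectangle. This is a linear Volterra equation with a smooth kernel
independent of $\lambda$. The $C^j$ norm of its solution is bounded by a
constant times that of the source, so the correction is $O_*(\lambda^2)$. We
thus have an exact solution
\begin{equation}
\Psi=\bar\psi+\frac\lambda{\sqrt t}\left(\alpha\sin\frac u\lambda
+\beta\sin\frac v\lambda\right)+O_*(\lambda^2),\tag{26}
\end{equation}
and $a$ is determined by (24).

The second derivatives of $a$ grow like $1/\lambda$, but this growth is a
coordinate effect. Define
\begin{equation}
\zeta_1=-\lambda^2\left(2\sqrt t\,\bar\psi_{,u}\,\alpha\cos\frac u\lambda
+\frac{\alpha^2}8\cos\frac{2u}\lambda\right),\tag{27}
\end{equation}
and define $\zeta_2$ in the same way with $(v,\beta)$ in place of $(u,\alpha)$.
The functions $\zeta_1$, $\zeta_2$, $\zeta_{1,v}$ and $\zeta_{2,u}$ are all
$O_*(\lambda^2)$. Equations (24)--(27) give
\[
a_{,u}=\bar a_{,u}+\zeta_{1,uu}+O_*(\lambda),\qquad
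a_{,v}=\bar a_{,v}+\zeta_{2,vv}+O_*(\lambda).
\]
Call a function {\it small} if it and its first derivatives are $O(\lambda)$ and
its second derivatives are $O(1)$. For a suitable constant of integration,
$a-\bar a-\zeta_{1,u}-\zeta_{2,v}$ is then small.

The map $\Phi(u,v)=(u+\zeta_1,v+\zeta_2)$ is $C^1$ close to the identity. Its
inverse is defined on the smaller rectangle for small $\lambda$ and differs from
the identity by $O_*(\lambda^2)$. Moreover,
\[
d(u+\zeta_1)\,d(v+\zeta_2)=e^{\zeta_{1,u}+\zeta_{2,v}}\,du\,dv+O_*(\lambda^2).
\]
Smallness is preserved under multiplication by fixed smooth functions or by
$O_*(\lambda)$, and under composition with $\Phi^{-1}$. It follows that the
components of $g[a]-\Phi^*g[\bar a]$ are small, and hence so are those of
$(\Phi^{-1})^*g[a]-g[\bar a]$. The metric $\tilde g=(\Phi^{-1})^*g[a]$ is
therefore bounded in $C^2$ and tends to $g[\bar a]$ in $C^1$.

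Now insert $\tilde g$ and $\Psi\circ\Phi^{-1}$ into (21), with
$\lambda=\omega^{1/2-p}$ and $1/2<p\le1$. Then
$\partial\phi=O(1/\sqrt\omega)$ and
$\partial^2\phi=O(\lambda^{-1}\omega^{-1/2})=O(\omega^{p-1})$. So the BD family
is regular and tends to $g[\bar a]$, as claimed.

In particular, choose $\bar\psi=0$ and $\alpha=\beta=\sqrt2$. By (26),
$\phi-\phi_0$ has exact order $\lambda/\sqrt\omega=\omega^{-p}$. The limit is
\begin{equation}
ds^2=-2t^{-1/2}e^t\,du\,dv+t\,dx_\perp^2,\qquad
R_{uu}=R_{vv}=\frac1t,\quad R_{uv}=0.\tag{28}
\end{equation}
This Ricci tensor has rank two, so it is neither zero nor the square of a
gradient. For $p=1$ we have a family of BD vacua with bounded curvature that
obeys the textbook relation (4) and yet does not tend to a GR vacuum.

On the other hand, $\Psi=\varepsilon\ln t$ and $a=\varepsilon^2\ln t$ solve
(24). For any $\varepsilon(\omega)\to0$, equation (21) then gives a regular
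family that tends to the Kasner vacuum $g[0]$, with $\phi-\phi_0$ of exact order
$\varepsilon/\sqrt\omega$. So the necessary condition in (D) cannot be
strengthened, and the choice $\varepsilon=\omega^{1/2-p}$ completes the proof of
(D).

We can now place the earlier arguments. Equation (6), used in [3] and [5], is
blind to null gradients. The waves (20) have $R=0$ while their rate ranges from
$1/\omega$ to $1/\sqrt\omega$, and $V_{\mu\nu}$ is traceless. It is the full
Ricci tensor that restricts $\phi$. Bhadra and Nandi are right that $T=0$ does
not select a rate, but the freedom is limited by (8). The exclusion of $p<1/2$
in [7] is a theorem for regular families. The claim that $p>1/2$ leaves no
source passes from $\psi\to0$ to $\partial\psi\to0$. This step, and the purely
scalar limit of [6--8], are justified by (C) when the metric converges in $C^2$
and the matter tensor converges uniformly. By (28), both can fail when the
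metric is only bounded in $C^2$.

To conclude, for a regular family with $\phi-\phi_0$ of exact order
$\omega^{-p}$, the case $p<1/2$ cannot occur, $p=1/2$ never gives GR,
$1/2<p\le1$ may or may not give GR, and $p>1$ always does. In every case the
departure from GR consists of a free massless scalar field and collisionless
radiation, whatever the trace of the matter tensor. We have realized this
radiation for two opposite beams of arbitrary smooth amplitude. We have not
shown that every solution of (9)--(11) is a BD limit. That question is the
analogue of the converse of Burnett's conjecture, studied for GR in [20].

\end{document}
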